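\documentclass[10pt,oneside,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\F}{\mathscr F}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\mmse}{\operatorname{mmse}}

\begin{document}

\title{Minimax random rates for regression with martingale errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

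\begin{abstract}
We consider regression with martingale increment errors and no assumption on the covariates. The best random rate one can hope for is the minimax risk of the Gaussian problem whose fixed design is the observed trajectory. We prove that this rate is attained, up to logarithmic factors, whenever the model is a ball of a UMD Banach space. The result is an oracle inequality with exponential deviations over any countable family of such models, and it also holds for one-step forecasts. It applies to Sobolev, H\"older, Besov, $\ell_1$ and nuclear norm balls, including those on which least squares is not rate optimal. The proof has two parts. First, for an arbitrary bounded class, we characterize up to universal constants the random rates that are attainable in model selection, by an inequality on Bayesian filtering errors. Then we establish this inequality in UMD spaces by decoupling. Conversely, attaining the fixed design rate forces a martingale decoupling inequality, and for monotone functions no estimator is even consistent.
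\end{abstract}

\section{Introduction}

\subsection{Motivations}

Risk bounds for regression with dependent data usually rest on a mixing assumption, which serves to come back to independent data; see for instance \cite{BCV}. Delattre and Ga\"iffas \cite{DG} took another route. They assume only that the errors are martingale increments, and they measure accuracy by a \emph{random rate}, which is a function of the observed covariates. They carried this out for Lepski's method at one point and for smoothness at most one, and they named model selection as a possible further application.

For a general class of functions there is an obvious candidate for the best random rate. Freeze the $N$ covariates at their observed values, and let $\cR_N$ be the minimax risk, for the sum of squared errors, of the resulting fixed design problem with independent Gaussian noise. Nothing better can be guaranteed, since deterministic covariates are allowed. Can $\cR_N$ be attained when the covariates depend on past errors? Conditioning on the covariates is of no help, because the errors are then no longer centered. The answer can even be negative. For bounded monotone functions $\cR_N=O(N^{1/3})$ on every design, while the risk under martingale errors is of order $N$ (Example~\ref{ex:tv}).

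We show that the answer depends on the geometry of the class. For balls of Banach spaces with unconditional martingale differences (UMD spaces), $\cR_N$ is attained up to logarithmic factors, simultaneously over any countable family of such balls (Theorem~\ref{thm:main}). No stationarity, recurrence or regularity of the design is used.

For linear models and Hilbert balls, bounds of this type follow from self-normalized inequalities with a log-determinant \cite{LW,PLS,APS}; see \cite{CQRZ} for their limits. For general classes, sequential entropy \cite{RS,BDR} gives bounds in terms of the worst tree of covariates rather than the observed trajectory. Sart \cite{Sa} obtained oracle inequalities without mixing for transition densities of Markov chains. The closest work is that of Foster, Rakhlin and Sridharan \cite{FRS}. They discovered that the UMD property makes the empirical Rademacher complexity attainable as an online regret for Lipschitz losses, and that decoupling is necessary for this. They observed that this bound is not tight for the square loss, and asked for localized versions.

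Localizing a Rademacher or Gaussian complexity would still not give $\cR_N$. For a H\"older ball of smoothness $s<d/2$ on a regular grid, $\cR_N$ is of order $N^{d/(2s+d)}$, whereas these complexities lead to $N^{1-s/d}$, in line with the known suboptimality of least squares \cite{BM}. So we do not bound suprema of martingales. We decouple a Bayesian filter, and we compare amounts of information. To our knowledge, Theorem~\ref{thm:main} is the first result that attains the minimax risk of the observed design for general non-Hilbertian models. The loss matters here: for the error at a single point, adaptive designs can be much more damaging, even on Hilbert balls \cite{La,HS}.

The argument has two parts. Theorem~\ref{thm:criterion} holds for every bounded class, and says that a random rate is attainable if and only if it dominates the error of certain Bayesian filters. Theorem~\ref{thm:filter}, which is the main step, checks this condition in UMD spaces. Theorem~\ref{thm:converse} is a partial converse, and Section~\ref{sec:examples} returns to deterministic rates.

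\subsection{The model}

Let $(\F_k)_{k\ge0}$ be a filtration. Let $(X_k)_{k\geq0}$ take values in a measurable space $\mathcal X$, let $(Y_k)_{k\ge1}$ be real, and let $(\sigma_k)_{k\geq0}$ be positive. The three sequences are adapted, and
\begin{equation}\label{eq:model}
Y_k=f(X_{k-1})+\varepsilon_k,\qquad k\geq1,
\end{equation}
for an unknown measurable $f$. We observe $(X_{k-1},\sigma_{k-1},Y_k)_{k\le N}$, where $N\geq1$ is a finite stopping time.

\begin{assumption}\label{ass}
For all $k\geq1$ and $t\in\R$, we have $\E[e^{t\varepsilon_k}\mid\F_{k-1}]\le e^{t^2\sigma_{k-1}^2/2}$.
\end{assumption}

This is the setting of \cite{DG}, once their $\sigma_k$ is multiplied by a constant. It contains autoregressions, stable or not, and data collected by any sequential algorithm. Put
\[
\|h\|_N^2=\sum_{k=1}^N\frac{h(X_{k-1})^2}{\sigma_{k-1}^2}.
\]

Throughout, $|\cdot|$ is the Euclidean norm, $g$ and $g'$ are standard Gaussian vectors, and $C$ is a universal constant that may change from line to line. For a class $\cH$ of functions on a set $\cZ$ and $z\in\cZ^n$, write $h(z)=(h(z_k))_{k\le n}$ and
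\begin{equation}\label{eq:R}
\cR(\cH,z)=\inf_{\hat v}\ \sup_{h\in\cH}\ \E\,\bigl|\hat v(h(z)+g)-h(z)\bigr|^2 .
\end{equation}
The \emph{random rate} $\cR_N(\cH)$ is the quantity \eqref{eq:R} with $h(z)$ replaced by the vector $(h(X_{k-1})/\sigma_{k-1})_{k\le N}$, the observations being held fixed.

For a Banach space $E$ and $1<p<\infty$, let $\beta_p(E)$ be the least constant such that
\[
\Bigl\|\sum_kc_kd_k\Bigr\|_{L^p(E)}\le\beta_p(E)\Bigl\|\sum_kd_k\Bigr\|_{L^p(E)}
\]
for all finite martingale difference sequences $(d_k)$ and all numbers $c_k\in[-1,1]$. The space is UMD if $\beta(E):=\beta_2(E)$ is finite. We use the following facts from \cite[Chapter~4]{HNVW}. UMD spaces are reflexive. One has $\beta_p(\R)=\max(p,p')-1$ and $\beta_p(\ell_p(E))=\beta_p(E)$, where $p'$ is the conjugate exponent. The constants do not increase on passing to subspaces or quotients. Finally \cite[Theorem~4.2.3]{HNVW},
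\begin{equation}\label{eq:extrap}
\beta_q(E)\le100\,(q/p+q'/p')\,\beta_p(E).
\end{equation}
A \emph{UMD model} is the unit ball of a separable UMD space of measurable functions on $\mathcal X$ in which point evaluations are continuous. A multiple of a UMD model is a UMD model with the same constant.

\subsection{The procedure}

A \emph{random predictor} on $\cZ$ is a probability space $(\Theta,\pi)$ together with measurable maps $\lambda_k:\Theta\times\cZ^k\to\R$, $k\geq 1$. For $z\in\cZ^n$, write $\lambda(\theta,z)=(\lambda_k(\theta,z_1,\dots,z_k))_{k\le n}$. The $k$th coordinate does not see the later covariates. The \emph{cost} of $v\in\R^n$ is
\[
\cost(v,z)=-\log\int e^{-|v-\lambda(\theta,z)|^2}\,\pi(d\theta).
\]
This is a soft version of the fractional covers of \cite{BDR}.

Given a random predictor, we feed it with $z_k=(X_{k-1},\sigma_{k-1})$ and use exponential weights, as in \cite{LB}:
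\[
\pi_k(d\theta)\propto\exp\Bigl(-\frac14\sum_{i\le k}\bigl(Y_i/\sigma_{i-1}-\lambda_i\bigr)^2\Bigr)\pi(d\theta).
\]
The \emph{estimate} of $f(X_{k-1})$ is $\hat f_k=\sigma_{k-1}\int\lambda_k\,d\pi_N$. The \emph{forecast} $\check f_k$ is $\sigma_{k-1}$ times the smallest median of $\lambda_k$ under $\pi_{k-1}$, so it is available before $Y_k$ is seen. We bound both errors at once through
\[
\mathcal L_N=\sum_{k=1}^N\frac{(\hat f_k-f(X_{k-1}))^2}{\sigma_{k-1}^2}
+\sum_{k=1}^N\min\Bigl\{1,\frac{(\check f_k-f(X_{k-1}))^2}{\sigma_{k-1}^2}\Bigr\}.
\]

\section{An oracle inequality with the minimax random rate}

\begin{theorem}\label{thm:main}
Let $(\cH_m)$ be a countable family of UMD models with constants $\beta^{(m)}$, and let $\Delta_m\ge0$ satisfy $\sum_me^{-\Delta_m}\le1$. There is a random predictor, depending only on these data, with the following property. Under Assumption~\ref{ass}, for every $f$ and every $u>0$, with probability at least $1-e^{-u}$,
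\[
\mathcal L_N\le C\inf_m\Bigl\{\inf_{h\in\cH_m}\|h-f\|_N^2+(\beta^{(m)})^2\,\ell_m^5\,\bigl(1+\cR_N(\cH_m)\bigr)+\Delta_m\Bigr\}+Cu,
\]
where $\ell_m=\log(2+N+\sup_{h\in\cH_m}\|h\|_N)$.
\end{theorem}

The rate $\cR_N(\cH_m)$ is observable, and one does not need to know its order in advance. The theorem says that, up to the logarithmic factor, whatever accuracy is achievable on a given fixed design is also achievable on the trajectories that produce this design.

\begin{example}
The following classes are UMD models:
\begin{itemize}
\item balls of separable reproducing kernel Hilbert spaces, with $\beta=1$;
\item balls of the Sobolev space $W^{s,p}(\R^d)$, for $1<p<\infty$ and $s>d/p$;
\item the symmetric convex hull of any $M\geq2$ measurable functions, with $\beta\le C\log M$;
\item nuclear norm balls of $M\times M$ matrices, with $\beta\le C\log^2M$ (see \cite{FRS}).
\end{itemize}
No compactness of $\mathcal X$ is required, so the covariates may be transient or null recurrent. H\"older and general Besov balls are treated in Section~\ref{sec:examples}.
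\end{example}

\begin{remark}
The predictor is obtained from the minimax theorem, and we do not claim an efficient algorithm. We also do not know the best power of $\ell_m$. It is at least one (Remark~\ref{rem:log}), and the dependence on the UMD constant must be polynomial (Example~\ref{ex:tv}).
\end{remark}

\section{Random rates, filtering and decoupling}\label{sec:tools}

Let $\cH$ be a class of functions from $\cZ$ to $[-1,1]$. Let $(F,Z)$ be a random element of $\cH\times\cZ^n$ taking finitely many values. The design $Z$ may depend on $F$ in any way. With $g$ independent of $(F,Z)$, put
\begin{equation}\label{eq:filter}
v_k=F(Z_k),\qquad W_k=v_k+g_k,\qquad \bar v_k=\E[v_k\mid Z_1,\dots,Z_k,W_1,\dots,W_{k-1}].
\end{equation}
The \emph{filtering error} is $\cE(F,Z)=\E|v-\bar v|^2$.

A model selection procedure should at least tolerate one additional candidate. In statement (a) below, this candidate is the simplest possible: an extra covariate $U$ which might itself be the regression function.

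\begin{theorem}\label{thm:criterion}
Let $\cZ$ be countable, let $\cH$ be any class of functions from $\cZ$ to $[-1,1]$, and let $\Gamma:\cZ^n\to[1,\infty)$. The following statements are equivalent, up to multiplying $\Gamma$ by a universal constant.
\begin{itemize}
\item[(a)] Consider \eqref{eq:model} with $N=n$, $\sigma_k^2\equiv2$ and $X_{k-1}=(Z_k,U_k)\in\cZ\times[-1,1]$. There is an estimator such that
\[
\E\sum_{k=1}^n(\hat f_k-f(X_{k-1}))^2\le\E\,\Gamma(Z)
\]
under Assumption~\ref{ass}, whenever $f(z,u)=h(z)$ for some $h\in\cH$, or $f(z,u)=u$.
\item[(b)] $\cE(F,Z)\le\E\,\Gamma(Z)$ for every finitely valued $(F,Z)$.
\item[(c)] There is a random predictor such that $\cost(h(z),z)\le\Gamma(z)$ for all $h\in\cH$ and $z\in\cZ^n$.
\end{itemize}
\end{theorem}

In (b) the noise is independent of the design, whereas in (a) it is not. This reduction is what makes the next theorem possible. We view the unit ball $B_E$ of a Banach space as a class of functions on the dual $E^*$, and write $\cR(z)=\cR(B_E,z)$.

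\begin{theorem}\label{thm:filter}
Let $E$ be a UMD space and $n\geq2$. For every finitely valued $(F,Z)$ in $B_E\times(B_{E^*})^n$,
\[
\cE(F,Z)\le C\beta(E)^2(\log n)^5\bigl(1+\E\,\cR(Z)\bigr).
\]
\end{theorem}

The idea is as follows. The filtering error is made of the corrections that later data bring to the posterior mean, and we sort these corrections by their delay. At each dyadic delay they form a martingale difference sequence, whose terms are conditionally subgaussian on the relevant block of covariates. Resampling the terms independently gives a random function which stays in a multiple of $B_E$, by the UMD property. Its law is a prior for the \emph{frozen} design, and we show that it is hard to learn there.

Some martingale inequality of this kind is necessary. The next result is the analogue, for estimation at the minimax rate, of the necessity result of \cite{FRS}.

\begin{theorem}\label{thm:converse}
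Let $E$ be a Banach space, $n\geq2$ and $\kappa\geq1$. Suppose that statement (a) holds for $\cH=B_E$ with sample size $4n^3$ and $\Gamma=\kappa(1+\cR)$, for every finite $\cZ\subset B_{E^*}$. Let $r_1,\dots,r_n$ be independent random signs, independent of $g$, and let $z_k=z_k(r_1,\dots,r_{k-1})\in E^*$. Then
\[
\E\Bigl\|\sum_{k\le n}r_kz_k\Bigr\|\le C\kappa\log n\,\Bigl\{\Bigl(\E\Bigl\|\sum_{k\le n}g_kz_k\Bigr\|^2\Bigr)^{1/2}+\max_{k,r}\|z_k\|\Bigr\}.
\]
\end{theorem}

The conclusion is a one-sided decoupling inequality, weaker than the UMD property. Thus Theorem~\ref{thm:criterion} is an exact criterion, but the two geometric conditions in Theorems~\ref{thm:filter} and~\ref{thm:converse} do not coincide.

\begin{remark}\label{rem:log}
Let $\cH$ consist of the constants in $[-1,1]$, so that $\cR\le1$. If $F$ is uniform on a grid of mesh $n^{-1/4}$ and $Z$ is deterministic, then $\cE(F,Z)\geq2I(F;W)$, where $I$ denotes mutual information, and this is of order $\log n$. By Theorem~\ref{thm:criterion}, a factor $\log n$ is unavoidable in Theorem~\ref{thm:main}, already for two models of dimension one.
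\end{remark}

\section{Comparison with deterministic rates}\label{sec:examples}

\subsection{Besov and H\"older balls}

Let $(\psi_{jk})_{j\geq0,\,k\in K_j}$ be a wavelet basis on $[0,1]^d$ with $|K_j|\le c2^{jd}$, normalized so that $\sum_k|\psi_{jk}|\le1$ for every $j$. For $a>0$, $1\le p,q\le\infty$ and $B\geq1$, let $\cB(a,p,q,B)$ be the set of sums $\sum\theta_{jk}\psi_{jk}$ such that
\[
\bigl\|\bigl(2^{ja}\|\theta_{j\cdot}\|_{\ell_p}\bigr)_{j\geq0}\bigr\|_{\ell_q}\le B .
\]
For regular enough wavelets, this is a ball of the Besov space $B^s_{p,q}$ with $s=a+d/p$.

\begin{corollary}\label{cor:besov}
Let Assumption~\ref{ass} hold with $\sigma_k\equiv1$. There is a single procedure such that, for all $(a,p,q,B)$, all $f\in\cB(a,p,q,B)$ and all $u>0$, with probability at least $1-e^{-u}$,
\[
\mathcal L_N\le C'\log^9(2+NB)\,\bigl(1+\cR_N(\cB(a,p,q,B))\bigr)+Cu,
\]
where $C'$ depends only on $a$, $c$ and $d$.
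\end{corollary}

\begin{example}
Take a H\"older ball, that is, $p=q=\infty$ and $a=s$. Suppose that, for each $j$, the trajectory meets the supports of at most $c2^{jd'}$ wavelets of level $j$, for some $0<d'\le d$. On the frozen design, least squares on the levels $j<J$ has risk $O(2^{Jd'}+N2^{-2Js})$. Hence $\cR_N=O(N^{d'/(2s+d')})$. So $\mathcal L_N/N$ has the usual minimax order $N^{-2s/(2s+d')}$, up to logarithms, for every $s>0$. The dimension $d'$ and the set visited by the trajectory may both be random, and no mixing is needed.
\end{example}

\subsection{A class for which martingale errors are much harder}

\begin{example}\label{ex:tv}
Let $\cH$ be the set of functions on $[0,1]$ with $|h(0)|+\mathrm{TV}(h)\le3$. It contains the monotone functions with values in $[-1,1]$. On every fixed design of size $n$, the minimax risk is $O(n^{1/3})$ \cite{MG}.

We use the bisection argument familiar from online learning \cite{Li}. Let $Y_1,\dots,Y_n$ be independent random signs, $X_0=1/2$ and $X_k=X_{k-1}-2^{-k-1}Y_k$. These data follow \eqref{eq:model} with $f=0$ and $\sigma_k\equiv1$. On the other hand, $Y_k=\operatorname{sign}(X_{k-1}-X_n)$ for all $k\le n$. So, conditionally on $X_n=t$, they follow \eqref{eq:model} with $f=\operatorname{sign}(\cdot-t)$ and zero errors. Since $n\le2|\hat f|^2+2|\hat f-Y|^2$, every estimator has risk at least $n/4$ for some monotone $f$.

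The covariates lie in a grid of $M=2^{n+1}+1$ points, on which $\cH$ is isometric to a ball of $\ell_1^M$. Its UMD constant is $O(n)$. Hence the exponent $2$ of $\beta^{(m)}$ in Theorem~\ref{thm:main} cannot be replaced by an exponent smaller than $2/3$.
\end{example}

\section{Proof of the main results}

We use three lemmas, proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:ew}
Let Assumption~\ref{ass} hold. Put $\mu_k=f(X_{k-1})/\sigma_{k-1}$ and $z_k=(X_{k-1},\sigma_{k-1})$ for $k\le N$. For any random predictor and $u>0$, with probability at least $1-e^{-u}$,
\[
\mathcal L_N\le C\bigl(|v-\mu|^2+\cost(v,z)+1+u\bigr)\quad\text{for all }v\in\R^N.
\]
\end{lemma}

The second lemma is a form of the decoupling inequality of McConnell \cite{Mc} and Hitczenko; see \cite[Section~4.4]{HNVW}.

\begin{lemma}\label{lem:dec}
Let $F$ take finitely many values in $B_E$. Let $\cA_1\subset\cC_1\subset\cA_2\subset\cC_2\subset\cdots$ be a finite sequence of $\sigma$-fields, and put $D_b=\E[F|\cC_b]-\E[F|\cA_b]$. On an extension of the probability space, let the $D_b'$ be independent conditionally on the original space, where $D_b'$ has the conditional law of $D_b$ given $\cA_b$. Then $\|\sum_bD_b'\|_{L^p(E)}\le\beta_p(E)$.
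\end{lemma}

For a bounded random vector $u$ independent of $g$, let $I(u)=I(u;u+g)$.

\begin{lemma}\label{lem:info}
The following hold for bounded random vectors.
\begin{itemize}
\item[(i)] $I(u)\le\frac12\E|u|^2$, and $I(cu)\le c^2I(u)$ for $c\geq1$.
\item[(ii)] If $\E e^{\langle a,u\rangle}\le e^{2|a|^2}$ for all $a$, then $I(u)\geq\frac1{10}\E|u|^2$.
\item[(iii)] If $u,\xi,g$ are independent, then $I(u;u+\xi+g)\geq I(u)-\frac12\E|\xi|^2$.
\item[(iv)] If $z\in(B_{E^*})^n$ and $u$ takes its values in $\{h(z):h\in B_E\}$, then $I(u)\le\frac12(1+\cR(z)\log n)$.
\end{itemize}
\end{lemma}

We also use two elementary properties of \eqref{eq:R}. First, $\cR(\cH,z)$ does not change when the set $\{h(z):h\in\cH\}$ is mapped into another Euclidean space by a linear isometry, by sufficiency. In particular, appending zero functionals to $z$ does not change $\cR(z)$. Second, $\cR(c\cH,z)\le c^2\cR(\cH,z)$ for $c\geq1$, since one can divide the data by $c$ and add noise.

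\subsection{Proof of Theorem~\ref{thm:criterion}}

\subsubsection{From (a) to (b)}

Given $(F,Z)$, apply the estimator to the covariates $(Z_k,\bar v_k)$ and the responses $W_k$. Letting the design follow a posterior mean is an idea also found in lower bounds for adaptive linear regression \cite{La}. These data can be read in two ways.

Conditionally on $F=h$, they follow \eqref{eq:model} with regression function $h$, errors $g_k$ and $\F_k=\sigma(Z,g_1,\dots,g_k)$. Averaging over $F$ gives $\E|\hat f-v|^2\le\E\Gamma(Z)$.

They also follow \eqref{eq:model} with $f(z,u)=u$, errors $v_k-\bar v_k+g_k$ and $\F_k=\sigma(Z_1,\dots,Z_{k+1},W_1,\dots,W_k)$. Assumption~\ref{ass} holds with $\sigma_k^2=2$, by Hoeffding's lemma. So $\E|\hat f-\bar v|^2\le\E\Gamma(Z)$.

Together, these bounds give $\cE(F,Z)\le4\E\Gamma(Z)$.

\subsubsection{From (b) to (c)}

We argue as in the redundancy--capacity theorem \cite{Ha}. Let $\Theta$ be the set of maps from $\bigcup_{k\le n}\cZ^k$ to $[-1,1]$, and let $\lambda_k(\theta,\cdot)=\theta(\cdot)$. For the product topology, $\Theta$ is compact and metrizable. The probability measures $\pi$ on $\Theta$ form a weakly compact convex set. On this set, $\cost_\pi(h(z),z)$ is convex and continuous for each $(h,z)$.

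Fix a finitely valued $(F,Z)$. Write $\bar v_k=m_k(Z_{\le k},W_{<k})$, where $m_k$ takes values in $[-1,1]$ and is set to zero off the support of $Z_{\le k}$. For $\gamma\in\R^n$ define recursively
\[
\theta_\gamma(z_{\le k})=m_k(z_{\le k},y_{<k}),\qquad y_k=\theta_\gamma(z_{\le k})+\gamma_k .
\]
Let $\pi$ be the law of $\theta_\gamma$ when $\gamma$ is standard Gaussian.

Fix $(h,z)$, and put $v=h(z)$ and $m(y)=(m_k(z_{\le k},y_{<k}))_{k\le n}$. Under $\pi$, the vector $y$ has density $\varphi(y-m(y))$, where $\varphi$ is the standard Gaussian density. Substituting $y=v+g$ and writing $m=m(v+g)$, we get
\begin{align*}
\int e^{-|v-\lambda|^2}d\pi&=\int e^{-|v-m(y)|^2}\varphi(y-m(y))\,dy\\
&=\E\exp\bigl(-\tfrac32|v-m|^2-\langle g,v-m\rangle\bigr)\geq\exp\bigl(-\tfrac32\E|v-m|^2\bigr).
\end{align*}
The last step is Jensen's inequality, together with the fact that $m_k$ depends only on $g_{<k}$. Averaging over $(F,Z)$ gives
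\[
\E\cost_\pi(F(Z),Z)\le\tfrac32\cE(F,Z)\le\tfrac32\E\Gamma(Z).
\]
By the minimax theorem, for every finite set of pairs $(h,z)$ some $\pi$ satisfies $\cost_\pi(h(z),z)\le\frac32\Gamma(z)$ on that set. These constraints are closed, so by compactness one $\pi$ satisfies all of them.

\subsubsection{From (c) to (a)}

Give weight $1/2$ to the predictor in (c) and weight $1/2$ to the predictor $\lambda_k=U_k$, and divide both by $\sqrt2$. In each case allowed in (a), the vector $\mu$ of Lemma~\ref{lem:ew} has cost at most $\Gamma(Z)+\log2$. Apply that lemma with $v=\mu$ and integrate the tail bound. \qed

\subsection{Proof of Theorem~\ref{thm:filter}}

Appending zero functionals, we may assume that $n=2^J$ with $J\geq1$. Let $\cG_k=\sigma(Z_{\le k},W_{\le k})$. For $0\le j\le J$, let $e_j(k)=2^j\lceil k/2^j\rceil$ be the end of the dyadic block of length $2^j$ that contains $k$, and put
\[
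S_j=\sum_{k=1}^n\E\bigl(v_k-\E[v_k\mid\cG_{e_j(k)}]\bigr)^2 .
\]
Then $S_0\geq S_1\geq\dots\geq S_J$. We bound the two ends of this sequence, and then each of its decrements.

\subsubsection{The two ends}

Given $Z$, the quantity $S_J$ is a Bayes risk in a fixed design problem, because $g$ is independent of $(F,Z)$. Hence
\begin{equation}\label{eq:top}
S_J\le\E\cR(Z).
\end{equation}
Next, let $V$ have a law $\nu$ on $[-1,1]$, let $\varphi$ be the standard Gaussian density on $\R$, and let $p=\nu*\varphi$. Since $p\le\varphi(0)$,
\begin{align*}
\E\operatorname{Var}(V\mid V+g_1)&=\frac12\iiint(a-b)^2\frac{\varphi(y-a)\varphi(y-b)}{p(y)}\,dy\,\nu(da)\,\nu(db)\\
&\geq\frac12\iint(a-b)^2\frac{e^{-(a-b)^2/4}}{\sqrt2}\,\nu(da)\,\nu(db)\geq\frac14\operatorname{Var}V .
\end{align*}
Applying this to $v_k$, conditionally on $(Z_{\le k},W_{<k})$, gives
\begin{equation}\label{eq:bottom}
\cE(F,Z)\le4S_0 .
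\end{equation}
We may therefore assume that $S_0>0$.

\subsubsection{The corrections at one dyadic delay}

Fix $j<J$ and put $T=S_j-S_{j+1}$. Cut $\{1,\dots,n\}$ into consecutive blocks $P_1,P_2,\dots$ of length $2^{j+1}$, and let $Q_b$ be the first half of $P_b$. Define
\begin{gather*}
\cA_b=\sigma(Z_k:k\le\max Q_b;\ W_k:k<\min Q_b),\\
\cB_b=\cG_{\max Q_b},\qquad\cC_b=\cG_{\max P_b}.
\end{gather*}
Then $\cA_b\subset\cB_b\subset\cC_b\subset\cA_{b+1}$. Note that $\cA_b$ contains the covariates of $Q_b$ but not its responses. Put
\[
d_b=\E[F\mid\cC_b]-\E[F\mid\cB_b]\in E .
\]
For $h\in E$, write $h[b]=(h(Z_k))_{k\in Q_b}$.

If $k\in Q_b$, then $e_j(k)=\max Q_b$ and $e_{j+1}(k)=\max P_b$. If $k\in P_b\setminus Q_b$, then $e_j(k)=e_{j+1}(k)$. Moreover, for $k\in Q_b$ and $c\geq b$, the variables $d_c(Z_k)$ are increments of the martingale $\E[v_k\mid\cG_\cdot]$ over disjoint intervals. By orthogonality,
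\begin{equation}\label{eq:energy}
\sum_b\E|d_b[b]|^2=T,\qquad\sum_{b<c}\E|d_c[b]|^2\le S_{j+1}\le S_0 .
\end{equation}

Let $g_{(b)}=(g_k)_{k\in Q_b}$. The vector $F[b]+g_{(b)}$ is $\cB_b$-measurable, so
\[
d_b[b]=\E[g_{(b)}\mid\cB_b]-\E[g_{(b)}\mid\cC_b].
\]
Since $g_{(b)}$ is independent of $\cA_b$, the Cauchy--Schwarz and Jensen inequalities give
\begin{equation}\label{eq:subg}
\E\bigl[e^{\langle a,d_b[b]\rangle}\mid\cA_b\bigr]\le e^{2|a|^2}\quad\text{for all }a.
\end{equation}

We now thin the blocks, to weaken the effect of later corrections on earlier blocks. Keep each block independently with probability $\rho=T/(10S_0)$. By \eqref{eq:energy}, the left side of \eqref{eq:thin} below has mean at least $\rho T/10-\rho^2S_0/2$. So there is a deterministic set $\cS$ of blocks such that
\begin{equation}\label{eq:thin}
\frac1{10}\sum_{b\in\cS}\E|d_b[b]|^2-\frac12\sum_{b,c\in\cS,\ b<c}\E|d_c[b]|^2\geq\frac{T^2}{200S_0}.
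\end{equation}

\subsubsection{A prior for the frozen design}

Extend the probability space so that, conditionally on $(F,Z,g)$, the variables $(d_b')_{b\in\cS}$ are independent and $d_b'$ has the conditional law of $d_b$ given $\cA_b$. Write $\E'$ for the conditional expectation given $(F,Z,g)$. Then $\E'd_b'=0$. Put
\[
F'=\sum_{b\in\cS}d_b' .
\]
We have $d_b=(\E[F|\cC_b]-\E[F|\cA_b])-(\E[F|\cB_b]-\E[F|\cA_b])$. Resample these two terms jointly, and apply Lemma~\ref{lem:dec} to each of the two resulting sums. This gives
\begin{equation}\label{eq:norm}
\|F'\|_{L^p(E)}\le2\beta_p(E).
\end{equation}
Let $W'=F'(Z)+g'$ with a fresh Gaussian vector $g'$. Let $\mathcal I$ be the mutual information between $F'(Z)$ and $W'$, computed conditionally on $(F,Z,g)$. It is a random variable on the original space, and the design is fixed in its computation.

\emph{Lower bound on $\mathcal I$.} Work conditionally on $(F,Z,g)$, with all indices in $\cS$. Put $\xi_b=\sum_{c>b}d_c'[b]$. By the chain rule and the independence of the $d_b'$,
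\[
\mathcal I=\sum_bI\bigl(d_b';W'\mid(d_c')_{c<b}\bigr)\geq\sum_bI\bigl(d_b'[b];\ d_b'[b]+\xi_b+g_{(b)}'\bigr).
\]
Here we kept only the coordinates of $W'$ in $Q_b$, and subtracted the known terms $d_c'[b]$, $c<b$. The covariates of $Q_b$ are $\cA_b$-measurable, so $d_b'[b]$ has the conditional law of $d_b[b]$ given $\cA_b$. By \eqref{eq:subg}, it satisfies the hypothesis of Lemma~\ref{lem:info}(ii). Parts (ii) and (iii) of that lemma give
\[
\mathcal I\geq\frac1{10}\sum_b\E'|d_b'[b]|^2-\frac12\sum_{b<c}\E'|d_c'[b]|^2 .
\]
For $b\le c$, the covariates of $Q_b$ are $\cA_c$-measurable, so $\E|d_c'[b]|^2=\E|d_c[b]|^2$. With \eqref{eq:thin}, we obtain
\begin{equation}\label{eq:low}
\E\,\mathcal I\geq\frac{T^2}{200S_0}.
\end{equation}

\emph{Upper bound on $\mathcal I$.} Take $p=J+2$ and $\Lambda=4\beta_p(E)$. By \eqref{eq:extrap}, $\Lambda\le CJ\beta(E)$. Revealing whether $\|F'\|\le\Lambda$ costs at most $\log2$ in information. On this event we use parts (i) and (iv) of Lemma~\ref{lem:info}. On its complement we use part (i) and $|F'(Z)|^2\le n\|F'\|^2$. Thus
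\[
\mathcal I\le\log2+\frac{\Lambda^2}2\bigl(1+\cR(Z)\log n\bigr)+\frac n2\,\E'\bigl[\|F'\|^2\mathbf 1_{\|F'\|>\Lambda}\bigr].
\]
By \eqref{eq:norm}, $\E[\|F'\|^2\mathbf 1_{\|F'\|>\Lambda}]\le(\Lambda/2)^p\Lambda^{2-p}=\Lambda^2/(4n)$. Hence
\begin{equation}\label{eq:up}
\E\,\mathcal I\le K:=C\beta(E)^2J^3\bigl(1+\E\cR(Z)\bigr).
\end{equation}

\subsubsection{Conclusion}

By \eqref{eq:low} and \eqref{eq:up}, $S_j-S_{j+1}\le(200KS_0)^{1/2}$ for every $j<J$. Summing over $j$ and using \eqref{eq:top},
\[
S_0\le\E\cR(Z)+J(200KS_0)^{1/2}\le\E\cR(Z)+\tfrac12S_0+100J^2K .
\]
So $S_0\le2\E\cR(Z)+200J^2K$, and \eqref{eq:bottom} finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $E$ be a separable UMD space. It is reflexive, so $E^*$ is separable. We first show that for each $n\geq2$ there is a random predictor on $E^*$ such that
\begin{equation}\label{eq:cost}
\cost(h(z),z)\le C\beta(E)^2(\log n)^5(1+\cR(z))
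\end{equation}
for all $h\in B_E$ and all sequences $z$ of length at most $n$ with $\max_k\|z_k\|\le n$.

\emph{Sequences of length $n$ in $B_{E^*}$.} Let $\cZ$ be a countable dense subset of $B_{E^*}$. Theorems~\ref{thm:filter} and~\ref{thm:criterion} give \eqref{eq:cost} on $\cZ^n$. For a general $z$, round each $z_k$ measurably to a point $z_k'\in\cZ$ within distance $n^{-2}$, and feed $z'$ to the predictor. Then $|h(z)-h(z')|\le n^{-3/2}$, and Jensen's inequality gives
\[
\cost(h(z),z')\le2\cost(h(z'),z')+1 .
\]
In \eqref{eq:R} we may restrict to estimators with values in $[-1,1]^n$, whose loss is at most $4n$. Passing from $z$ to $z'$ changes the law of the data by at most $n^{-3/2}$ in total variation, and it changes the loss by at most $4/n$. So $\cR(z')\le\cR(z)+8$, and \eqref{eq:cost} holds for $z$.

\emph{General sequences.} Replace each $z_k$ by $n^2$ copies of $z_k/n$, and append zeros up to length $n^3$. This does not change $\cR$. Let $\lambda_{k,1},\dots,\lambda_{k,n^2}$ be the outputs of the predictor just constructed for length $n^3$, and put $\lambda_k=n^{-1}\sum_i\lambda_{k,i}$. This depends only on $z_1,\dots,z_k$, and
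\[
(h(z_k)-\lambda_k)^2\le\sum_i\bigl(h(z_k)/n-\lambda_{k,i}\bigr)^2 .
\]
This proves \eqref{eq:cost}. We set $\lambda_k=0$ as soon as $k>n$ or $\max_{i\le k}\|z_i\|>n$.

Now let $E_m$ be the space whose unit ball is $\cH_m$. The pair $(X_{k-1},\sigma_{k-1})$ defines the functional $z_k^m:h\mapsto h(X_{k-1})/\sigma_{k-1}$. It is a measurable function of the pair, because $E_m$ and $E_m^*$ are separable. We have $\cR(z^m)=\cR_N(\cH_m)$ and $\|z_k^m\|\le\sup_{h\in\cH_m}\|h\|_N$.

Mix the predictors \eqref{eq:cost} for the spaces $E_m$ and the values $n=2^i$, $i\geq1$, with weights proportional to $e^{-\Delta_m}2^{-i}$. For a given $m$, consider the least $n=2^i$ that is at least $N$ and $\sup_{h\in\cH_m}\|h\|_N$. Then $\log n\le C\ell_m$. So, for every $h\in\cH_m$, the cost of $h(z^m)$ under the mixture is at most
\[
C(\beta^{(m)})^2\ell_m^5\bigl(1+\cR_N(\cH_m)\bigr)+\Delta_m .
\]
This bound holds for every trajectory. Apply Lemma~\ref{lem:ew} with $v=h(z^m)$, for which $|v-\mu|=\|h-f\|_N$. \qed

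\subsection{Proof of Theorem~\ref{thm:converse}}

By homogeneity, assume that the quantity in braces equals $1$. Put $w(z)=\E_g\|\sum_kg_kz_k\|$, so that $\E w(z)\le1$. For any design, the projection $\hat v$ of $v+g$ on the closure of $\{h(z):h\in B_E\}$ satisfies $|\hat v-v|^2\le2\langle g,\hat v-v\rangle$. Hence $\cR(z)\le2w(z)$.

Let $\cZ$ consist of $0$ and all values of the $z_k$, and take the predictor of Theorem~\ref{thm:criterion}(c). Let $L=\lceil\log_2n\rceil$, so that $n4^L\le4n^3$. For $0\le i\le L$, repeat each $z_k$ exactly $4^i$ times and append zeros. This multiplies $w$ by $2^i$. Averaging the outputs over the repetitions gives a random predictor $(\pi_i,\lambda^i)$ such that, for all $h\in B_E$,
\[
-\log\int e^{-4^i|h(z)-\lambda^i|^2}d\pi_i\le\Gamma_i:=C\kappa2^i(1+w(z)).
\]

Choose any $h\in B_E$ depending on $r$, and put $v=h(z)$. Let $\rho_i$ be the probability measure proportional to $e^{-4^i|v-\lambda^i|^2}\pi_i$. Then
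\[
4^i\int|v-\lambda^i|^2d\rho_i+\KL(\rho_i\|\pi_i)\le\Gamma_i .
\]
We chain these measures as in \cite{AB}. Suppose that $\phi_k(\theta)$ depends only on $r_{<k}$, and let $t>0$. Then $\E\int e^{t\langle r,\phi\rangle-t^2|\phi|^2/2}d\pi\le1$. By the Donsker--Varadhan inequality, any $\rho$ depending on $r$ satisfies
\[
\E\int\langle r,\phi\rangle\,d\rho\le\frac t2\,\E\int|\phi|^2d\rho+\frac1t\,\E\KL(\rho\|\pi).
\]
Put $\bar\lambda^i=\int\lambda^id\rho_i$. Taking $\phi=\lambda^0$ and $t=1$ gives $\E\langle r,\bar\lambda^0\rangle\le\E|v|^2+2\E\Gamma_0$, and we have $\E|v|^2\le\E\|\sum_kg_kz_k\|^2\le1$. Taking $\phi=\lambda^i-\lambda^{i-1}$, the product measures and $t=2^i$ gives
\[
\E\langle r,\bar\lambda^i-\bar\lambda^{i-1}\rangle\le7\cdot2^{-i}\,\E\Gamma_i\le C\kappa .
\]
Finally, $\langle r,v-\bar\lambda^L\rangle\le\sqrt n\,2^{-L}\Gamma_L^{1/2}\le(2^{-L}\Gamma_L)^{1/2}$. Adding these bounds, we get $\E\,h(\sum_kr_kz_k)=\E\langle r,v\rangle\le C\kappa\log n$. It remains to take the supremum over the choice of $h$. \qed

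\subsection{Proof of Corollary~\ref{cor:besov}}

Index the models by integers $J\geq2$, $i\geq0$, $l\geq1$ and by exponents with $1/\tilde p,1/\tilde q\in\{1/J,\dots,(J-1)/J\}$. The corresponding model consists of the elements of $\cB(l/J,\tilde p,\tilde q,2^i)$ whose coefficients vanish for $j\geq J$. Give it the weight $\Delta=4\log(J(i+2)(l+2))$. It is a ball of a space isometric to a subspace of $\ell_{\tilde q}(\ell_{\tilde p})$, so \eqref{eq:extrap} bounds its UMD constant by $CJ^2$.

Given $(a,p,q,B)$, take $J=\max(2,\lceil a^{-1}\log_2(NB)\rceil)$. Truncating $f$ to the levels $j<J$ changes it by at most $C'/N$ in the supremum norm. Choose $(l/J,1/\tilde p,1/\tilde q)$ within $1/J$ of $(a,1/p,1/q)$ in each coordinate. On the levels $j<J$, the two norms are equivalent up to a factor $c_1=c_1(c,d)\geq1$, since $2^{j/J}$, $|K_j|^{1/J}$ and $J^{1/J}$ are bounded.

Choose $2^i\in[c_1B,2c_1B]$. The model then contains the truncation of $f$, and it is contained in $2c_1^2\,\cB(a,p,q,B)$. So its random rate is at most $4c_1^4\,\cR_N(\cB(a,p,q,B))$. Each of $J$, $\ell_m$ and $\Delta$ is at most $C'\log(2+NB)$. The corollary follows from Theorem~\ref{thm:main}, whose bound holds for all models on a single event. \qed

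\section{Proof of the Lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:ew}}

Put $\delta_k=\lambda_k-\mu_k$, $D_n=\sum_{k\le n}\delta_k^2$ and $M_n=\sum_{k\le n}\delta_k\varepsilon_k/\sigma_{k-1}$. These are functions of $\theta$. The measure $\pi_n$ has density $e^{M_n/2-D_n/4}/V_n$ with respect to $\pi$, where $V_n=\int e^{M_n/2-D_n/4}d\pi$. Put $a_k=\int(1-e^{-\delta_k^2/8})\,d\pi_{k-1}$. Assumption~\ref{ass} gives
\[
\E[V_k\mid\F_{k-1}]\le V_{k-1}(1-a_k)\le V_{k-1}e^{-a_k}.
\]
Therefore the three processes
\[
G_n^0=V_n\exp\Bigl(\sum_{k\le n}a_k\Bigr),\qquad G_n^\pm=\int e^{\pm M_n/2-D_n/8}\,d\pi
\]
are nonnegative supermartingales started at $1$. With probability at least $1-e^{-u}$, all three are at most $3e^u$ at time $N$. We work on this event.

Let $A=\int e^{-3D_N/16}d\pi$. The Cauchy--Schwarz inequality gives $A^2\le V_NG_N^-$. Hence both $\log(G_N^+/V_N)$ and $\log(G_N^0/V_N)$ are at most $2\log(3e^u/A)$. By Jensen's inequality, the first sum in $\mathcal L_N$ is at most
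\[
\int D_N\,d\pi_N\le8\log\int e^{D_N/8}d\pi_N=8\log(G_N^+/V_N).
\]
By the definition of a median, $|\delta_k|\geq|\check f_k/\sigma_{k-1}-\mu_k|$ with $\pi_{k-1}$-probability at least $1/2$. Also $1-e^{-t/8}\geq\min(1,t)/9$ for $t\geq0$. So the second sum in $\mathcal L_N$ is at most $18\sum_{k\le N}a_k=18\log(G_N^0/V_N)$.

Finally, $D_N\le2|v-\mu|^2+2|v-\lambda|^2$ for every $v$, which gives $-\log A\le|v-\mu|^2+\cost(v,z)$. \qed

\subsection{Proof of Lemma~\ref{lem:dec}}

We follow the argument of Montgomery-Smith \cite{MS}. All variables take values in a finite-dimensional subspace, so regular conditional laws exist. Put
\[
\cA_b'=\cA_b\vee\sigma(D_c':c<b),\qquad\cC_b'=\cC_b\vee\sigma(D_c':c\le b).
\]
The conditional law of $(D_c')_{c\le b}$ given the original space is $\cA_b$-measurable. Hence $\E[F|\cA_b']=\E[F|\cA_b]$ and $\E[F|\cC_b']=\E[F|\cC_b]$. For the same reason, $D_b$ and $D_b'$ are independent and identically distributed given $\cA_b'$.

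Insert the $\sigma$-field $\cA_b'\vee\sigma(D_b+D_b')$ between $\cA_b'$ and $\cC_b'$. By symmetry, the martingale of conditional expectations of $F$ has increments $(D_b+D_b')/2$ and $(D_b-D_b')/2$ over these two steps. Multiply the first by $1$, the second by $-1$, and all other increments by $0$. The transformed sum is $\sum_bD_b'$, and $\|F\|\le1$. \qed

\subsection{Proof of Lemma~\ref{lem:info}}

Let $\mmse(t)=\E|u-\E[u\mid\sqrt t\,u+g]|^2$. This function is nonincreasing and bounded by $\E|u|^2$. The identity of Guo, Shamai and Verd\'u \cite{GSV} states that
\[
I(cu)=\frac12\int_0^{c^2}\mmse(t)\,dt .
\]
This gives (i), and also $\mmse(1)\le2I(u)$.

For (ii), let $\bar u=\E[u\mid u+g]$. Let $H$ be the Kullback--Leibler divergence of the posterior law of $u$ from its prior law, so that $\E H=I(u)$. The Donsker--Varadhan inequality gives $\langle a,\bar u\rangle-2|a|^2\le H$ for all $a$. Taking $a=\bar u/4$ yields $|\bar u|^2\le8H$. Hence $\E|u|^2=\mmse(1)+\E|\bar u|^2\le10I(u)$.

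For (iii), let $W=u+\xi+g$. By independence and (i),
\[
I(u)=I(u;W\mid\xi)\le I(u,\xi;W)=I(u;W)+I(\xi)\le I(u;W)+\tfrac12\E|\xi|^2 .
\]

For (iv), let $0<t\le1$. The vector $\sqrt t\,u$ also takes its values in $\{h(z):h\in B_E\}$. Its Bayes risk $t\mmse(t)$ is therefore at most $\cR(z)$. Moreover $\mmse(t)\le n$. Use the second bound on $(0,1/n)$ and the first on $(1/n,1)$. \qed

\end{document}
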